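# Sharp rates in the central limit theorem for the quasi-periodically forced hypoelliptic 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lu proved a central limit theorem for the 2D Navier–Stokes equations with a quasi-periodic force and a degenerate white noise. Their rate is $T^{-\theta}$, where $\theta<1/500$ depends on the mixing rate. We determine the true rate. With a time-dependent variance it is $T^{-1/2}$, without any arithmetic condition or Hölder condition on the force. With the asymptotic variance and a sufficiently smooth observable it is $T^{-\min(1/2,\,r/\tau)}$, where $r$ is the regularity of the force on the phase torus and $\tau$ is the Diophantine exponent. Both exponents are optimal at every viscosity. We also prove the law of the iterated logarithm, and we show that the invariant measure loses no regularity relative to the force.

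## 1. Introduction

### 1.1 Setting

Let $H_s$ be the Sobolev space of mean-zero functions on $\mathbb T^2$, with norm $\|\cdot\|_s$. Write $H=H_0$, $\|\cdot\|=\|\cdot\|_0$ and $H_\infty=\bigcap_s H_s$. Let $\mathcal K$ be the Biot–Savart operator, and put $B(u,v)=-\mathcal Ku\cdot\nabla v-\mathcal Kv\cdot\nabla u$. We study the vorticity equation
$$dw_t=\big(\nu\Delta w_t+\tfrac12B(w_t,w_t)+f(t)\big)dt+G\,dW_t,\qquad w_0=w\in H. \tag{1.1}$$
Here $\nu>0$, $W$ is a standard Brownian motion in $\mathbb R^d$, and $Gx=\sum_i x_ig_i$ with nonzero $g_i\in H_\infty$. The force is
$$f=f_h,\qquad f_h(t)=\Psi(h+\alpha t),\qquad h\in\mathbb T^n,$$
where $\Psi\in C(\mathbb T^n;H_2)$ and $\alpha\in\mathbb R^n$ has rationally independent entries. Throughout we assume the Hörmander condition of [LL]:

**(H)** The sets $\mathcal A_1=\{g_1,\dots,g_d\}$, $\mathcal A_{k+1}=\mathcal A_k\cup\{B(u,v):u,v\in\mathcal A_k\}$ together span a dense subspace of $H$.

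Let $P^f_{s,t}$ be the transition operators, and put $P^h_t=P^{f_h}_{0,t}$. By [LL] there is a unique continuous family of probability measures with $(P^h_t)^*\Gamma_h=\Gamma_{h+\alpha t}$. We write $\Gamma_h\psi=\int\psi\,d\Gamma_h$.

Put $V(w)=e^{\|w\|^2}$. We use two scales of observables.

* For $0<\gamma\le1$, the norm $\|\psi\|_{\gamma,a}$ of $C^\gamma_a$ is the least $C$ such that $|\psi|\le CV^a$ and $|\psi(u)-\psi(v)|\le C\|u-v\|^\gamma(V^a(u)+V^a(v))$. This is the space used in [LL].
* $\mathcal D^m_a$ consists of the Fréchet $C^m$ functions with $|\psi|_{m,a}=\max_{j\le m}\sup V^{-a}\|D^j\psi\|<\infty$.

Continuous polynomials, such as the energy and the enstrophy, lie in all these spaces. On the torus, $C^r$ means $C^{k,\vartheta}$ with $r=k+\vartheta$ and $0<\vartheta\le1$, and $C^0$ means continuous.

For a real observable $\phi$ define
$$S_T=\int_0^T\big(\phi(w_t)-\Gamma_{h+\alpha t}\phi\big)dt,\qquad F(h)=2\int_0^\infty\operatorname{Cov}_{\Gamma_h}\big(\phi(w_0),\phi(w_t)\big)dt,$$
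$$\sigma^2=\int_{\mathbb T^n}F\,dh,\qquad D_T(h)=\frac1T\int_0^TF(h+\alpha t)\,dt-\sigma^2 .$$
Here $dh$ is the Haar probability measure, and the subscript $\Gamma_h$ means that $w_0$ has law $\Gamma_h$. We call $F$ the variance density. Let $\mathsf d(X,s^2)=\sup_z|\mathbb P(X\le z)-\mathbb P(N(0,s^2)\le z)|$. The error in the central limit theorem is
$$K_T(w,h)=\mathsf d\big(S_T/\sqrt T,\ \sigma^2\big).$$
We write $\alpha\in DC(\tau)$, $\tau>0$, if $\inf_{k\in\mathbb Z^n\setminus0}|k|^\tau|k\cdot\alpha|>0$.

### 1.2 Previous results

Liu and Lu [LL] proved exponential mixing, building on Hairer and Mattingly [HM1, HM2]. They also proved $S_T=O(T^{1/2+\varepsilon})$ almost surely.

For $\Psi\in C^\gamma$ they showed that $h\mapsto\Gamma_h$ is Hölder with exponent $\zeta=\gamma\varpi/(r_0+\varpi)$. Here $\varpi$ is the mixing rate and $r_0$ is a growth rate of the flow. If moreover $\phi$ is $\gamma$-Hölder and $\operatorname{dist}(k\cdot\alpha,2\pi\mathbb Z)\ge c|k|^{-A}$ with $A>n$, they obtained, for $\sigma>0$,
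$$K_T=O(T^{-\theta})\qquad\text{for every }\theta<\frac{\zeta^3}{250(A+n)} . \tag{1.2}$$
They obtained a similar weighted bound for $\sigma=0$. To my knowledge, (1.2) is the best previous rate for this problem.

For autonomous equations with essentially elliptic noise, Shirikyan [Sh] proved the rate $T^{-1/4+\varepsilon}$. The law of the iterated logarithm in that setting is treated in [KS]. Komorowski and Walczuk [KW] proved the autonomous central limit theorem under Wasserstein contraction. The recent paper [LLSW] extends mixing to general environments when the noise covers the determining modes.

The rate $T^{-1/2}$ is known for uniformly elliptic inhomogeneous chains and sequences of expanding maps [DH1, DH2], and for weakly dependent Bernoulli shifts [J1, J2]. Those hypotheses are not available for (1.1).

### 1.3 New results

Let $\eta_0$ be the constant of Section 2, and fix $\eta=\eta_0/64$. This covers all observables for which (1.2) is stated. Constants $C,c,T_0>0$ never depend on $w,h,T$.

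**Theorem 1 (no arithmetic condition).** Let $\phi\in C^\gamma_\eta$. Then $F$ is continuous, $D_T\to0$ uniformly, and $T^{-1}\mathbb ES_T^2\to\sigma^2$. Moreover:

(a) If $\sigma>0$, then for $T\ge T_0$,
$$\mathsf d\big(S_T/\sqrt T,\ \sigma^2+D_T(h)\big)\le CV^{8\eta}(w)\,T^{-1/2}.$$
Consequently
$$c|D_T(h)|-CV^{8\eta}(w)T^{-1/2}\le K_T(w,h)\le C|D_T(h)|+CV^{8\eta}(w)T^{-1/2}. \tag{1.3}$$

(b) If $\sigma=0$, then $\sup_T\mathbb ES_T^2\le CV^{8\eta}(w)$. Hence
$$\sup_z\,(1\wedge|z|)\,\big|\mathbb P(S_T/\sqrt T\le z)-\mathbf 1_{z\ge0}\big|\le CV^{4\eta}(w)T^{-1/2}.$$

(c) Almost surely, $\limsup_{T\to\infty}\pm S_T/\sqrt{2T\log\log T}=\sigma$.

(d) In the Wasserstein metric $\rho_\eta$ of Section 2, $\rho_\eta(\Gamma_h,\Gamma_{h'})\le C\sup_t\|f_h(t)-f_{h'}(t)\|$. Thus the exponent $\zeta$ above improves to $\gamma$.

For higher regularity we use one further hypothesis.

**(H′)** Either (i) the span in (H) stays dense when only $v\in\mathcal A_1$ is allowed in the recursion, or (ii) every $f_h$ is $C^\infty$ in $(t,x)$.

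Alternative (i) is the classical bracket condition. It holds for the four-mode noise of [MP, HM1].

**Theorem 2 (upper bounds).** Let $\sigma>0$, $\alpha\in DC(\tau)$, $\Psi\in C^r(\mathbb T^n;H)$ with $r>0$, and $T\ge2$.

(a) If $r\le1$ and $\phi\in C^\gamma_\eta$, then
$$K_T(w,h)\le C\big(V^{8\eta}(w)T^{-1/2}+T^{-\gamma r/\tau}\log T\big).$$

(b) If (H′) holds and $\phi\in\mathcal D_\eta^{\lceil r\rceil+1}$, then $F$ and $h\mapsto\Gamma_h\phi$ belong to $C^r(\mathbb T^n)$, and
$$K_T(w,h)\le C\big(V^{8\eta}(w)T^{-1/2}+T^{-r/\tau}\big).$$

Under the hypotheses of (1.2), part (a) gives the exponent $\min(1/2,\gamma^2/A)$ up to a logarithm. This exponent does not depend on the viscosity or the mixing rate. For smooth data and any Diophantine frequency, part (b) gives $T^{-1/2}$.

**Theorem 3 (optimality).**

(a) Let $\phi\in C^\gamma_\eta$ and $\sigma>0$. For every $h$ in an open dense set there is $w$ with $\limsup_T\sqrt T\,K_T(w,h)>0$.

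(b) Fix $\nu>0$, a noise satisfying (H), and $0\ne g_0\in H_\infty$. There is a continuous polynomial $\phi$ on $H$, of degree at most $4$, with the following properties.

1. Suppose $0\le r<\tau/2$ and $\liminf_{|k|\to\infty}|k|^\tau|k\cdot\alpha|<\infty$. Let $0<\varrho(T)=o(T^{-r/\tau})$. Then there is $u\in C^r(\mathbb T^n)$ such that, for $\Psi=ug_0$, we have $\sigma>0$ and $\limsup_TK_T(w,0)/\varrho(T)=\infty$ for all $w$.
2. Suppose $\alpha$ belongs to no $DC(\tau)$. Then there is $u\in C^\infty(\mathbb T^n)$ such that, for $\Psi=ug_0$, we have $\sigma>0$ and $\limsup_TT^\varepsilon K_T(w,0)=\infty$ for all $w$ and all $\varepsilon>0$.

In both cases all time derivatives of every $f_h$ are bounded, so (H′) holds.

Thus the exponent $\min(1/2,r/\tau)$ is sharp, and the Diophantine condition cannot be dropped. I do not claim that $\gamma r/\tau$ is sharp when $\gamma<1$.

For $n\ge2$, Dirichlet's theorem lets us apply (b1) to every $\alpha$, with $r=0$ and $\tau=n-1$. So smoothness of $f$ in time alone gives no rate. The hypothesis "Hölder continuous in time" in [LL] must therefore be read as a condition on $\Psi$, as it is in their Theorem 4.2.

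**Methods.** Section 4 uses the Nagaev–Guivarc'h method in its sequential form [HH, HK, DH2]. The main further steps are a contraction estimate in every $\mathcal D^m_a$ (Section 5), smooth dependence of the variance on the force (Section 6), and a proof that this dependence is nontrivial (Section 7). Section 5 borrows the quadratic variation argument of [MP] and the approximate integration by parts of [HM1]. The perturbation arguments follow ideas of [KL, GL]. For first-order response in the autonomous case, see [HMa, CKB].

## 2. Quoted results and pathwise bounds

Let $\mathcal E=C_b(\mathbb R;H)$, with the supremum norm $|f|_\infty$. All forces below satisfy $|f|_\infty\le\sup\|\Psi\|+1$. For $L\ge1$ put
$$\Xi=\Xi_L=\exp\sup_{t\le L}\Big(\|w_t\|^2+\nu\int_0^t\|w_s\|_1^2ds\Big).$$
Let $\rho_b(u,v)$ be the infimum of $\int_0^1V^b(x(s))\|\dot x(s)\|ds$ over paths $x$ from $u$ to $v$. The same symbol denotes the associated 1-Wasserstein metric.

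Besides well-posedness and parabolic regularity [KS], we quote two facts about (1.1). There is $\eta_0>0$ such that both hold for all $0<b\le\eta_0$.

**Energy estimates** ([HM1], [KS], [LL, Lemma 5.1]). With constants depending on $f$ only through the bound on $|f|_\infty$,
$$\mathbb EV^b(w_t)\le CV^{be^{-\nu t}}(w),\qquad\mathbb E\,\Xi_L^b\le C_LV^b(w),\qquad\mathbb E\|w_1\|_1^2\le CV^b(w). \tag{2.1}$$

**Mixing** ([LL, Theorems 3.1 and 3.2]). We have $\sup_h\Gamma_hV^{\eta_0}<\infty$, and for all $h$ and $t\ge0$,
$$\rho_b\big((P^h_t)^*\mu,(P^h_t)^*\mu'\big)\le Ce^{-\varpi t}\rho_b(\mu,\mu'). \tag{2.2}$$

For two solutions $w_t,w'_t$ driven by the same noise, put $\bar\Xi=\max(\Xi,\Xi')$ and $\bar V_t=\max(V(w_t),V(w_t'))$. By (2.1) and Cauchy–Schwarz,
$$\mathbb E\big[\bar\Xi^{\,b}\,\bar V_t^{\,a}\big]\le C_L\bar V_0^{\,b+ae^{-\nu t}}\qquad(t\le L,\quad a,b\le\eta_0/2). \tag{2.3}$$

**Lemma 1.** For each noise path, the map $(w,f)\mapsto(w_t)_{t\le L}$ is smooth from $H\times L^2(0,L;H)$ to $C([0,L];H)$. For every $\varepsilon>0$, its derivative of order $k\ge1$ has norm at most $C_{k,\varepsilon,L}\Xi^\varepsilon$. Also
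$$\sup_{t\le L}\|w_t-w_t'\|\le C_{\varepsilon,L}\,\Xi^\varepsilon\big(\|w-w'\|+|f-f'|_\infty\big).$$

*Proof.* Consider the linear equation $\dot\xi=\nu\Delta\xi+B(w_t,\xi)+q$. We have $\langle\mathcal Kw_t\cdot\nabla\xi,\xi\rangle=0$ and $\|\mathcal K\xi\|_{L^\infty}\le C\|\xi\|^{1/2}\|\xi\|_1^{1/2}$. Hence
$$|\langle B(w_t,\xi),\xi\rangle|\le\tfrac\nu4\|\xi\|_1^2+C\|w_t\|_1^{4/3}\|\xi\|^2 .$$
Let $X=C([0,L];H)\cap L^2(0,L;H_1)$. Since $4/3<2$, Gronwall's lemma gives
$$\|\xi\|_X\le C_{\varepsilon,L}\,\Xi^\varepsilon\big(\|\xi_0\|+\|q\|_{L^2H_{-1}}\big).$$
The bilinear map $B:X\times X\to L^2H_{-1}$ is bounded. The implicit function theorem, applied to $w-GW\in L^2H_1\cap H^1H_{-1}$, gives smoothness.

Each higher derivative solves the linear equation, with $q$ a sum of terms $B(\cdot,\cdot)$ evaluated at lower derivatives. Induction gives the bounds.

Finally, $\xi=w-w'$ solves $\dot\xi=\nu\Delta\xi-\mathcal Kw'\cdot\nabla\xi-\mathcal K\xi\cdot\nabla w+f-f'$, and the same energy estimate applies. ∎

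## 3. Hölder estimates and the variance

Put $\widetilde P^h_t\psi=P^h_t\psi-\Gamma_{h+\alpha t}\psi$ and $L_0=\nu^{-1}\log4$. In the next two lemmas, $0<a\le\eta_0/8$ and $0<\gamma\le1$.

**Lemma 2.** For $t\ge0$ we have $\|\widetilde P^h_t\psi\|_{\gamma,3a}\le Ce^{-ct}\|\psi\|_{\gamma,a}$. For $t\ge L_0$ the weight $3a$ can be replaced by $a$.

*Proof.* Suppose $\|u\|\ge\|v\|$. Any path from $u$ to $v$ has length at least $1\wedge\|u-v\|$ inside the unit ball around $u$. On that ball $V^{2a}\ge e^{-2a}V^a(u)$. Therefore
$$(1\wedge\|u-v\|)\big(V^a(u)+V^a(v)\big)\le C\rho_{2a}(u,v).$$
For $\|\psi\|_{\gamma,a}\le1$ this gives
$$|\psi(u)-\psi(v)|\le C\rho_{2a}(u,v)^\gamma\big(V^a(u)+V^a(v)\big)^{1-\gamma}.$$
Integrate this against an optimal coupling of $(P^h_t)^*\delta_w$ and $(P^h_t)^*\delta_{w'}$. Use Hölder's inequality, (2.1), (2.2) and the bound $\rho_{2a}(w,w')\le\|w-w'\|(V^{2a}(w)+V^{2a}(w'))$. We get
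$$|P^h_t\psi(w)-P^h_t\psi(w')|\le Ce^{-\gamma\varpi t}\|w-w'\|^\gamma\big(V^{2a}(w)+V^{2a}(w')\big).$$
Integrating in $w'$ against $\Gamma_h$ gives $|\widetilde P_t^h\psi|\le Ce^{-\gamma\varpi t}V^{3a}$. This proves the first claim.

By Lemma 1 and (2.3) with $b=a/4$, the operator $P^h_{L_0}:C^\gamma_{3a}\to C^\gamma_a$ is bounded uniformly in $h$. The second claim follows from $\widetilde P^h_t=P^h_{L_0}\widetilde P_{t-L_0}^{h+\alpha L_0}$. ∎

**Lemma 3.** Let $\omega=|f_h-f_{h'}|_\infty$. Uniformly in $t\ge0$,
$$|P^h_t\psi-P^{h'}_t\psi|\le C\omega^\gamma\|\psi\|_{\gamma,a}V^{4a},\qquad|\Gamma_h\psi-\Gamma_{h'}\psi|\le C\omega^\gamma\|\psi\|_{\gamma,a}.$$

*Proof.* Write $P,P'$ for the two evolutions, and put $t_j=j\wedge t$. Then
$$P_{0,t}-P'_{0,t}=\sum_{0\le j<t}P_{0,t_j}\big(P_{t_j,t_{j+1}}-P'_{t_j,t_{j+1}}\big)P'_{t_{j+1},t}.$$
The middle factor annihilates constants. By Lemma 1 and (2.3), it maps the unit ball of $C^\gamma_{3a}$ to functions bounded by $C\omega^\gamma V^{4a}$. By Lemma 2 and (2.1), the $j$th term applied to $\psi$ is at most $C\omega^\gamma e^{-c(t-t_{j+1})}\|\psi\|_{\gamma,a}V^{4a}$. Summing gives the first bound.

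The second bound follows because $\Gamma_h\psi=\lim_{t\to\infty}P_t^{h-\alpha t}\psi(0)$, and $\omega$ is unchanged when both phases are shifted by $-\alpha t$. ∎

**Proof of Theorem 1(d).** A function that vanishes at $0$ and is 1-Lipschitz for $\rho_\eta$ has norm at most $C$ in $C^1_{2\eta}$. Apply Lemma 3 with $\gamma=1$ and Kantorovich duality. ∎

Now fix $\phi\in C^\gamma_\eta$ and define
$$\chi_h=\int_0^\infty\widetilde P^h_t\phi\,dt .$$
By Lemma 2, $\chi_h$ is bounded in $C^\gamma_{3\eta}$. Also $\Gamma_h\chi_h=0$ and $F(h)=2\Gamma_h(\phi\chi_h)$. Lemmas 2 and 3 give
$$|\chi_h-\chi_{h'}|\le CV^{4\eta}\int_0^\infty\min(\omega^\gamma,e^{-ct})\,dt\le CV^{4\eta}\omega^\gamma\log(2+1/\omega).$$
Applying Lemma 3 to $\phi\chi_h\in C^\gamma_{4\eta}$, we obtain
$$|F(h)-F(h')|\le C\omega^\gamma\log(2+1/\omega). \tag{3.1}$$
Thus $F$ is continuous, and $D_T\to0$ uniformly by unique ergodicity of the linear flow. In the same way, $q(h)=\Gamma_h(\chi_h^2)$ is continuous.

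The covariances in the definition of $F$ are $O(e^{-ct})$, uniformly in $h$. Hence
$$s_T^2:=\mathbb E_{\Gamma_h}S_T^2=\int_0^TF(h+\alpha t)\,dt+O(1)=T\big(\sigma^2+D_T(h)\big)+O(1). \tag{3.2}$$

From the definition of $\chi$,
$$\chi_h-P^h_t\chi_{h+\alpha t}=\int_0^t\widetilde P^h_s\phi\,ds. \tag{3.3}$$
By the Markov property,
$$M_t=S_t+\chi_{h+\alpha t}(w_t)-\chi_h(w_0)$$
is therefore a continuous martingale. By (2.1) it has finite fourth moments. Itô's formula for the square of the semimartingale $\chi_{h+\alpha t}(w_t)=\chi_h(w_0)-S_t+M_t$ gives
$$\mathsf m_T(h):=\mathbb E_{\Gamma_h}M_T^2=\int_0^TF(h+\alpha t)\,dt+q(h+\alpha T)-q(h). \tag{3.4}$$

## 4. Proofs of Theorem 1(a)–(c) and Theorem 3(a)

**Proposition 4.** There are $\xi_0,L>0$ such that, for $T\ge L$ and $|\xi|\le\xi_0$,
$$\mathbb Ee^{i\xi S_T}=\big(1+v(\xi)(w)\big)e^{\Lambda(\xi)},\qquad\Lambda(\xi)=-\tfrac12s_T^2\xi^2+O(T|\xi|^3). \tag{4.1}$$
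Here $\Lambda$ is $C^3$ and does not depend on $w$, and $v(0)=0$. The map $\xi\mapsto v(\xi)\in C^\gamma_{8\eta}$ is bounded in $C^3$, uniformly in $T$ and $h$.

*Proof.* We work in the complexification of $C^\gamma_{8\eta}$. By Lemma 2, choose $L\ge\max(1,L_0)$ so that $\widetilde P^h_t$ has operator norm at most $1/4$ for $t\ge L$. Write $T=N\ell$ with $N\in\mathbb N$ and $L\le\ell\le2L$. Put $h_j=h+j\ell\alpha$, and define
$$Q_j(\xi)\psi(w)=\mathbb E\big[e^{i\xi S_\ell}\psi(w_\ell)\big],$$
where the solution and $S_\ell$ are computed with phase $h_j$. By the Markov property, $\mathbb Ee^{i\xi S_T}=Q_0(\xi)\cdots Q_{N-1}(\xi)1(w)$.

*Step 1: $Q_j$ is smooth in operator norm.* Let $Z=S_\ell^ke^{i\xi S_\ell}$, with $k\le4$ and $|\xi|\le1$. Let $Z'$ be the same variable for the initial condition $w'$. Lemma 1 gives
$$|S_\ell|\le C\Xi^\eta,\qquad|S_\ell-S'_\ell|\le C\bar\Xi^{2\eta}\|w-w'\|^\gamma.$$
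For $\|\psi\|_{\gamma,8\eta}\le1$ it follows that
$$|Z\psi(w_\ell)|\le C\Xi^{6\eta}V^{8\eta}(w_\ell),\qquad|Z\psi(w_\ell)-Z'\psi(w'_\ell)|\le C\|w-w'\|^\gamma\,\bar\Xi^{6\eta}\bar V_\ell^{8\eta}.$$
Now $6\eta+8\eta e^{-\nu\ell}\le8\eta$. So by (2.3), the operators $\psi\mapsto\mathbb E[Z\psi(w_\ell)]$ are uniformly bounded on $C^\gamma_{8\eta}$. By Taylor's formula, $Q_j(\xi)$ is $C^3$ in operator norm, with uniform bounds.

*Step 2: a backward recursion.* For $v$ in the closed unit ball of $\ker\Gamma_{h_{j+1}}$, set
$$\lambda_j(\xi,v)=\Gamma_{h_j}Q_j(\xi)(1+v),\qquad R_j(\xi,v)=\frac{Q_j(\xi)(1+v)}{\lambda_j(\xi,v)}-1\in\ker\Gamma_{h_j}.$$
At $\xi=0$ we have $\lambda_j=1$ and $R_j(0,v)=\widetilde P^{h_j}_\ell v$. By Step 1 there is a uniform $\xi_0$ such that, for $|\xi|\le\xi_0$,
$$|\lambda_j-1|\le\tfrac12,\qquad\|R_j\|\le\tfrac12,\qquad\|D_vR_j\|\le\tfrac12 .$$
All derivatives of $\lambda_j$ and $R_j$ up to order three are uniformly bounded there.

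Define $v_N=0$ and $v_j(\xi)=R_j(\xi,v_{j+1}(\xi))$. Then $v_j(0)=0$. Successively for $k=1,2,3$, the chain rule gives $\|v_j^{(k)}\|\le\frac12\|v_{j+1}^{(k)}\|+C_k$, so $\|v_j^{(k)}\|\le2C_k$.

The product formula in (4.1) now holds with $v=v_0$ and $\Lambda(\xi)=\sum_{j<N}\log\lambda_j(\xi,v_{j+1}(\xi))$. Moreover $|\Lambda'''|\le CT$. Since $\Gamma_hv_0=0$, we have $e^{\Lambda(\xi)}=\mathbb E_{\Gamma_h}e^{i\xi S_T}$. Hence $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=-s_T^2$. ∎

Differentiating (4.1) twice at $0$ gives
$$\mathbb ES_T^2=s_T^2+O(V^{8\eta}(w)). \tag{4.2}$$
For $T\le L$ this follows directly from (2.1). Together with (3.2), it shows that $T^{-1}\mathbb ES_T^2\to\sigma^2$.

**Proof of Theorem 1(a).** By (3.2), $s_T^2\ge\sigma^2T/2$ for large $T$. Choose $\xi_1\le\xi_0$, independent of $T$, so that the remainder in (4.1) is at most $s_T^2\xi^2/4$ for $|\xi|\le\xi_1$. For such $\xi$,
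$$\big|\mathbb Ee^{i\xi S_T}-e^{-s_T^2\xi^2/2}\big|\le C\big(V^{8\eta}(w)|\xi|+T|\xi|^3\big)e^{-\sigma^2T\xi^2/8}.$$
Esseen's smoothing inequality yields
$$\mathsf d(S_T,s_T^2)\le C\int_{-\xi_1}^{\xi_1}\big(V^{8\eta}(w)+T\xi^2\big)e^{-\sigma^2T\xi^2/8}d\xi+\frac C{\xi_1s_T}\le\frac{CV^{8\eta}(w)}{\sqrt T}.$$
For variances in a compact subset of $(0,\infty)$, the Kolmogorov distance between two centred normal laws is comparable to the difference of their variances. Both assertions now follow from (3.2). ∎

**Proof of Theorem 1(b).** By (3.4), $\mathsf m_T$ is continuous and nonnegative, with mean $T\sigma^2=0$. So $\mathsf m_T\equiv0$, and $|\int_0^TF(h+\alpha t)dt|\le2\sup q$. Now (3.2) and (4.2) bound $\mathbb ES_T^2$. The second assertion is Markov's inequality. ∎

**Proof of Theorem 1(c).** By (2.1), the fourth moments of $\sup_{j\le t\le j+1}|\chi_{h+\alpha t}(w_t)|$ and of $M_{j+1}-M_j$ are bounded in $j$. By Borel–Cantelli, $S_T-M_T=o(\sqrt T)$ almost surely. The continuous martingale $M$ is a Brownian motion run at time $\langle M\rangle$. It therefore suffices to prove that $\langle M\rangle_N/N\to\sigma^2$ almost surely along the integers.

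Let $Y_h(w)=\mathbb EM_1^2$. By Lemma 1 and (2.3), $Y_h$ is bounded in $C^\gamma_{7\eta}$. Also $\Gamma_hY_h=\mathsf m_1(h)$. Put $y_j=Y_{h+\alpha j}(w_j)$ and write
$$\langle M\rangle_{j+1}-\langle M\rangle_j=\big(\langle M\rangle_{j+1}-\langle M\rangle_j-y_j\big)+\big(y_j-\mathsf m_1(h+\alpha j)\big)+\mathsf m_1(h+\alpha j).$$

* The first terms are martingale differences. They are bounded in $L^2$ by the Burkholder–Davis–Gundy inequality, so their averages tend to $0$ almost surely.
* Call the second terms $z_j$. Lemma 2 and (2.1) give $|\mathbb Ez_jz_k|\le C(w)e^{-c|j-k|}$, so their averages also tend to $0$ almost surely.
* The averages of the third terms tend to $\sigma^2$ by (3.4). ∎

**Proof of Theorem 3(a).** The set of $h$ for which $\chi_h$ is nonconstant is open. Suppose its complement contains an open set. There $\chi_h=0$, because $\Gamma_h\chi_h=0$. Dividing (3.3) by $t$ and letting $t\to0$ shows that $\phi$ is constant. This contradicts $\sigma>0$, so the set is dense.

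Let $\chi_h(w)\ne\chi_h(w')$, and indicate the initial condition by a subscript. In (4.1) we have $v'(0)(w)=i\mathbb E_wS_T\to i\chi_h(w)$. So, uniformly for $x\in[0,1]$,
$$\sqrt T\,(\mathbb E_w-\mathbb E_{w'})\,e^{ixS_T/\sqrt T}\longrightarrow ix\big(\chi_h(w)-\chi_h(w')\big)e^{-\sigma^2x^2/2}.$$
Take a nonzero, nonnegative $\beta\in C_c^\infty(0,1)$ and put $\theta(z)=\int e^{ixz}\beta(x)dx$. Then $\sqrt T(\mathbb E_w-\mathbb E_{w'})\theta(S_T/\sqrt T)$ has a nonzero limit. Its modulus is at most $\sqrt T\,\|\theta'\|_{L^1}(K_T(w,h)+K_T(w',h))$. The claim therefore holds for $w$ or for $w'$. ∎

## 5. Contraction for higher derivatives

In this section we assume (H′). Let $U_\delta$ be the open $\delta$-neighbourhood, $\delta<1$, of the compact set $\{f_h:h\in\mathbb T^n\}\subset\mathcal E$. It is invariant under time shifts.

Fix $0<a\le\eta_0/8$, and write $|\psi|_m=|\psi|_{m,a}$ and $[\psi]_m=|\psi-\psi(0)|_m$. Lemma 1, the chain rule and (2.3) give, for $t\le L$ and small $\varepsilon>0$,
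$$\|D_f^kD_w^jP^f_{0,t}\psi(w)\|\le C_{\varepsilon,L}\,V^{ae^{-\nu t}+\varepsilon}(w)\,|\psi|_{j+k}. \tag{5.1}$$
We may differentiate under the expectation because the pathwise derivatives are continuous and locally bounded in $L^2(\mathbb P)$. For $t\ge1$ the exponent in (5.1) can be taken strictly smaller than $a$.

Let $J_{s,t}$ be the propagator of $\mathsf L_t=\nu\Delta+B(w_t,\cdot)$, and put $J=J_{0,1}$. The operator $J$ is compact on $H$. Indeed, $\xi\mapsto J_{0,\cdot}\xi$ is compact into $L^2(0,1;H)$ by the Aubin–Lions lemma. The energy estimate gives $\|J\xi\|^2\le C\,\Xi\int_0^1\|J_{0,s}\xi\|^2ds$.

**Lemma 5.** For every $w$ and $f=f_h$, the operator $Av=\int_0^1J_{s,1}Gv(s)\,ds$, from $L^2(0,1;\mathbb R^d)$ to $H$, almost surely has dense range.

*Proof.* Work on the almost sure event where the dyadic quadratic covariations of $W$ equal $\delta_{ij}t$. On this event the following holds.

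(★) Let $\Theta(t,x)$ be a polynomial in $x\in\mathbb R^d$ whose coefficients are locally absolutely continuous on an interval. If $\Theta(t,W_t)\equiv0$, then $\Theta\equiv0$.

Indeed, the dyadic quadratic variation of $\Theta(t,W_t)$ is $\int|\nabla_x\Theta(t,W_t)|^2dt$. So $\nabla_x\Theta(t,W_t)\equiv0$. Repeating the argument, all $x$-derivatives of $\Theta$ vanish at $(t,W_t)$, which gives (★). This argument is pathwise and needs no adaptedness.

Let $z$ be orthogonal to the range of $A$, and put $p(t)=J_{t,1}^*z$. Then $p\in C([0,1];H)\cap L^2H_1\cap H^1H_{-1}$ and $\dot p=-\mathsf L_t^*p$. Also $\langle p(t),g_i\rangle\equiv0$. Put $y=w-GW$ and $I=(1/2,1)$. It suffices to show that $\langle p,u\rangle\equiv0$ on $I$ for a set of $u$ with dense span, since then $z=p(1)=0$.

*Case (i).* Suppose $u\in H_\infty$ and $\langle p,u\rangle\equiv0$ on $I$. Differentiating gives
$$\langle p,\nu\Delta u+B(y,u)\rangle+\sum_iW_i\,\langle p,B(g_i,u)\rangle\equiv0 .$$
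By parabolic regularity, $y\in L^2(I;H_2)\cap H^1(I;H)$. So $B(y,u)\in L^2(I;H_1)\cap H^1(I;H_{-1})$, and all the pairings above are absolutely continuous. By (★), $\langle p,B(g_i,u)\rangle\equiv0$. Induction finishes this case.

*Case (ii).* Now $y,p\in C^1(I;H_\infty)$ by parabolic regularity. Let $X(t,w)$ be the drift in (1.1). Consider polynomial vector fields $Q(t,w)$ on $H_\infty$ with coefficients smooth in $t$. For $u\in H_\infty$ define
$$\partial_uQ=DQ[u],\qquad\mathcal XQ=\partial_tQ+DQ[X]-DX[Q].$$
These are the Lie brackets with $u$ and with $\partial_t+X$. Let $\mathcal Z$ be the space of those $Q$ for which $\langle p(t),Q(t,w_t)\rangle\equiv0$ on $I$.

For $Q\in\mathcal Z$, (★) shows that $\Theta(t,x)=\langle p(t),Q(t,y_t+Gx)\rangle$ vanishes identically. Evaluating $\partial_{x_i}\Theta$ and $\partial_t\Theta$ at $x=W_t$ gives $\partial_{g_i}Q\in\mathcal Z$ and $\mathcal XQ\in\mathcal Z$.

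Since $D^2X=B$, a direct computation and the Jacobi identity give
$$B(u,v)=-\partial_u\mathcal Xv,\qquad\partial_{B(u,v)}=[\partial_u,[\partial_v,\mathcal X]].$$
By induction on $k$, every $u\in\mathcal A_k$ satisfies both $u\in\mathcal Z$ and $\partial_u\mathcal Z\subset\mathcal Z$. Condition (H) finishes the proof. ∎

**Lemma 6.** For each $m\ge1$ there are $\delta,C>0$ such that
$$|P^f_{0,2}\psi|_m\le\tfrac14|\psi|_m+C|\psi|_{m-1}\qquad(f\in U_\delta).$$

*Proof. Step 1: compact sets.* We claim that for each compact $\mathcal C\subset H$ and each $\varepsilon>0$ there are $\delta,C$ with
$$\|D^mP^f_{0,1}\psi(w)\|\le\varepsilon|\psi|_m+C|\psi|_{m-1}\qquad(w\in\mathcal C,\ f\in U_\delta). \tag{5.2}$$

Let $(\varphi_j)$ be an orthonormal basis of $L^2(0,1;\mathbb R^d)$, and put $\zeta_j=\int_0^1\varphi_j\cdot dW$. Let $\partial_j$ denote differentiation of $W$ in the direction $\int_0^\cdot\varphi_j$. On solutions, this equals differentiation of $f$ in the direction $G\varphi_j$. In particular $\partial_jw_1=A\varphi_j$. Define
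$$A_Nx=\sum_{j\le N}x_jA\varphi_j\quad(x\in\mathbb R^N),\qquad R_N=(1+NA_NA_N^*)^{-1}.$$
Then $0\le R_N\le1$, and
$$\langle z,R_Nz\rangle=\min_x\big(\|z-A_Nx\|^2+|x|^2/N\big).$$
So $R_N$ decreases in $N$, and it tends strongly to $0$ when $A$ has dense range.

Put $\varepsilon_N(w,f)=\mathbb E\|J^*R_NJ\|$. These functions are continuous by Lemma 1 and (2.1), and they decrease in $N$. For $f=f_h$ they tend to $0$, by Lemma 5, compactness of $J$ and dominated convergence. Cover $\mathcal C\times\{f_h\}$ by the increasing open sets $\{\varepsilon_N<\varepsilon'\}$. By compactness, for any $\varepsilon'>0$ there are $N,\delta$ such that
$$\mathbb E\|R_NJ\|^2\le\varepsilon_N<\varepsilon'\qquad\text{on }\mathcal C\times U_\delta.$$

Let $\xi_1,\dots,\xi_m$ be unit vectors. Uniformly for $w$ in bounded sets, the chain rule gives
$$D^mP^f_{0,1}\psi(w)[\xi_1,\dots,\xi_m]=\mathbb E\,D^m\psi(w_1)[J\xi_1,\dots,J\xi_m]+O(|\psi|_{m-1}). \tag{5.3}$$
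Write $J\xi_1=R_NJ\xi_1+A_Nx$, where $x=NA_N^*R_NJ\xi_1$. The first summand contributes at most $C_{\mathcal C}\sqrt{\varepsilon'}\,|\psi|_m$ to (5.3), with $C_{\mathcal C}$ independent of $N$.

For the second summand, let $Z=D^{m-1}\psi(w_1)[J\xi_2,\dots,J\xi_m]$. Then
$$D^m\psi(w_1)[A_Nx,J\xi_2,\dots,J\xi_m]=\sum_{j\le N}x_j\Big(\partial_jZ-\sum_{i=2}^mD^{m-1}\psi(w_1)[J\xi_2,\dots,\partial_jJ\xi_i,\dots,J\xi_m]\Big).$$
Gaussian integration by parts gives $\mathbb E[x_j\partial_jZ]=\mathbb E[Z(x_j\zeta_j-\partial_jx_j)]$. We have $\partial_jR_N=-NR_N\,\partial_j(A_NA_N^*)\,R_N$. So Lemma 1 bounds $x_j$, $\partial_jx_j$ and $\partial_jJ$ by $C_{N,b}\Xi^b$ for every $b>0$. These bounds justify the integration by parts, and they show that the second summand contributes $O(|\psi|_{m-1})$. This proves (5.2).

*Step 2: all initial conditions.* By (5.1), the derivatives of $P^f_{0,2}\psi$ of order less than $m$ are bounded by $C|\psi|_{m-1}V^a$. Also by (5.1), there is $R$ such that $\|D^mP^f_{0,2}\psi(w)\|\le\frac14|\psi|_mV^a(w)$ for $\|w\|\ge R$.

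For $\|w\|\le R$, apply (5.3) to $P^f_{1,2}\psi$. Split the expectation according to whether $w_1$ lies in the compact set $\mathcal C=\{\|u\|_1\le R'\}$. By (2.1), (5.1) and Cauchy–Schwarz, the event $w_1\notin\mathcal C$ contributes at most $C_R|\psi|_m/R'$. By (5.2), the other event contributes at most $C_R(\varepsilon|\psi|_m+C|\psi|_{m-1})$. Choose $R'$ large and then $\varepsilon$ small. ∎

**Proposition 7.** For each $m\ge1$ there are $\delta,c,C>0$ such that
$$[P^f_{s,t}\psi]_m\le Ce^{-c(t-s)}[\psi]_m\qquad(f\in U_\delta,\ t-s\ge1).$$

*Proof.* Lemma 6 applied to $\psi-\psi(0)$ gives
$$[P^f_{s,s+2}\psi]_m\le\tfrac12[\psi]_m+C[\psi]_{m-1}. \tag{5.4}$$
By (2.1), $[P^f_{s,t}\psi]_0\le C[\psi]_0$ for all $t\ge s$.

Let $m=1$. Iterating (5.4) gives $[P^f_{s,s+2k}\psi]_1\le2^{-k}[\psi]_1+C_1[\psi]_0$. Next, compare $f$ with an $f_h$ at distance less than $\delta$. Lemma 2 with $\gamma=1$ and the bound (5.1) on $D_f$ give, for $2k\ge L_0$,
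$$[P^f_{s,s+2k}\psi]_0\le(Ce^{-ck}+C_k\delta)[\psi]_1 .$$
Combining the two estimates,
$$[P^f_{s,s+4k}\psi]_1\le\big(2^{-k}(1+C_1)+C_1Ce^{-ck}+C_1C_k\delta\big)[\psi]_1 .$$
Choose $k$ large and then $\delta$ small, so that the factor is at most $1/2$. Iterate, and use (5.1) on one remaining interval of length between $1$ and $4k+1$. This proves the case $m=1$.

For $m>1$, iterate (5.4). By induction on $m$, the lower-order terms decay exponentially, and the claim follows. ∎

## 6. Smoothness of the variance and proof of Theorem 2

**Proposition 8.** Assume (H′), and let $\phi\in\mathcal D^m_\eta$ with $m\ge2$. There are $\delta>0$ and $\mathcal F\in C^{m-1}(U_\delta)$, with bounded derivatives, such that $F(h)=\mathcal F(f_h)$. The function $h\mapsto\Gamma_h\phi$ has a representation of the same kind. Moreover:

1. If $f_j,f\in U_\delta$ and $f_j\to f$ locally uniformly in time, then $\mathcal F(f_j)\to\mathcal F(f)$.
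2. If $\phi$ is a polynomial, the same $\mathcal F$ represents the variance density of every $\Psi'\in C(\mathbb T^n;H_2)$ whose forces lie in $U_\delta$.

*Proof.* Choose $U=U_\delta$ so that Proposition 7 holds for the orders $1,\dots,m$ and the weights $a\in\{2\eta,3\eta\}$. Consider $C^m$ functions $\psi(f,w)$ on $U\times H$ whose derivatives up to order $m$ are $O(V^a(w))$. Define
$$\mathcal N_a(\psi)=\sup_{f\in U}\max_{k\le m-1}|D_f^k\psi(f,\cdot)|_{m-k,a},$$
where the supremum also runs over unit directions in $\mathcal E$. Define also
$$\psi^\circ(f,w)=\psi(f,w)-\psi(f,0),\qquad\mathsf P_{s,t}\psi(f,\cdot)=P^f_{s,t}[\psi(f,\cdot)].$$
By Lemma 1 and (2.3), $\mathsf P_{s,t}$ preserves this class when $t-s\ge1$. We claim that
$$\mathcal N_a\big((\mathsf P_{s,t}\psi)^\circ\big)\le Ce^{-c(t-s)}\mathcal N_a(\psi)\qquad(t-s\ge1). \tag{6.1}$$

Divide $[s,t]$ into $N$ intervals with lengths in $[1,2]$, and let $P_1,\dots,P_N$ be the corresponding operators. For $k\le m-1$, the derivative $D_f^k(P_1\cdots P_N\psi)$ is a sum of $(N+1)^k$ terms
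$$(D_f^{k_1}P_1)\cdots(D_f^{k_N}P_N)D_f^{k_0}\psi,\qquad k_0+\dots+k_N=k.$$
We estimate each term from right to left in the seminorms $[\cdot]_j$, starting with $j=m-k_0$.

A factor with $k_i\ge1$ annihilates constants. By (5.1), it is bounded from $[\cdot]_j$ to $[\cdot]_{j-k_i}$. The index ends at $m-k\ge1$, so Proposition 7 applies to every string of undifferentiated factors. There are at most $k+1$ such strings, and their total duration is at least $t-s-2k$. Each term is therefore at most $Ce^{-c(t-s)}\mathcal N_a(\psi)$ in $[\cdot]_{m-k}$. Decreasing $c$ absorbs the factor $(N+1)^k$ and proves (6.1).

Put $\mu_N\psi(f)=\mathsf P_{-N,0}\psi(f,0)$. Then
$$(\mu_{N+1}\psi-\mu_N\psi)(f)=\mathsf P_{-N-1,-N}\big[(\mathsf P_{-N,0}\psi)^\circ\big](f,0).$$
By (6.1), this difference has $C^{m-1}(U)$ norm at most $Ce^{-cN}\mathcal N_a(\psi)$. So $\mu\psi=\lim_N\mu_N\psi$ exists, and $\|\mu\psi\|_{C^{m-1}(U)}\le C\mathcal N_a(\psi)$. By Lemma 2, $\mu\psi(f_h)=\Gamma_h\psi(f_h,\cdot)$. In particular, $\mu\phi$ represents $\Gamma_h\phi$.

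Let $\psi_t=(\mathsf P_{0,t}\phi)^\circ$. Using (6.1) for $t\ge1$ and (5.1) for $t\le1$, we get $\mathcal N_{2\eta}(\psi_t)+\mathcal N_{3\eta}(\phi\psi_t)\le Ce^{-ct}$. Hence
$$\mathcal F=2\int_0^\infty\big(\mu(\phi\psi_t)-\mu\phi\cdot\mu\psi_t\big)dt$$
is $C^{m-1}$ with bounded derivatives, and $\mathcal F(f_h)=F(h)$.

For (1), cut the integral at $N$ and replace $\mu$ by $\mu_N$. The resulting functionals converge to $\mathcal F$ uniformly on $U$, and each depends continuously on $f|_{[-N,N]}$ alone.

For (2), the functions $\phi$, $\psi_t(f,\cdot)$ and $\phi\psi_t(f,\cdot)$ lie in $C^1_b$ for every $b>0$, by (5.1). So Lemma 2 for $\Psi'$ identifies $\mu$ in the same way. ∎

The next lemma is standard and rests on Rüssmann's small-divisor estimate [R]. See [KLM, TZZ] for related results on toral averages. Write $D_T[p]$ for $D_T$ with $F$ replaced by $p$.

**Lemma 9.** Let $\alpha\in DC(\tau)$, $0<s<\tau$ and $\iota\in\{0,1\}$. Suppose there are trigonometric polynomials $F_j$ of degree at most $2^j$ with $\|F-F_j\|_\infty\le C(1+j)^\iota2^{-js}$. Then $\|D_T\|_\infty\le CT^{-s/\tau}(\log T)^\iota$ for $T\ge2$.

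*Proof.* The numbers $k\cdot\alpha$ with $|k|\le N$ are $cN^{-\tau}$-separated and include $0$. Hence $\sum_{0<|k|\le N}|k\cdot\alpha|^{-2}\le CN^{2\tau}$. For $p$ of degree at most $N$, Cauchy–Schwarz and Parseval give
$$\|D_T[p]\|_\infty\le\frac2T\sum_{k\ne0}\frac{|\hat p(k)|}{|k\cdot\alpha|}\le\frac{CN^\tau}T\|p\|_\infty .$$
Choose $j_*$ with $2^{j_*\tau}\asymp T$. Apply the last bound to $F_0$ and to $F_j-F_{j-1}$ for $j\le j_*$. This gives
$$\|D_T\|_\infty\le2\|F-F_{j_*}\|_\infty+\frac CT\sum_{j\le j_*}(1+j)^\iota2^{j(\tau-s)}\le CT^{-s/\tau}(\log T)^\iota.\qquad∎$$

**Proof of Theorem 2.** In case (a), (3.1) shows that $F$ has modulus of continuity $Cx^{\gamma r}\log(2+1/x)$.

In case (b), the map $h\mapsto f_h\in\mathcal E$ is $C^r$. Proposition 8 with $m=\lceil r\rceil+1$ then shows that $F$ and $h\mapsto\Gamma_h\phi$ are $C^r$.

Jackson's approximation theorem provides the polynomials of Lemma 9, with $(s,\iota)=(\gamma r,1)$ in case (a) and $(s,\iota)=(r,0)$ in case (b). If $s\ge\tau$, replace $s$ by $3\tau/4$, which gives $D_T=o(T^{-1/2})$. Now apply (1.3). The range $2\le T\le T_0$ is covered by enlarging $C$. ∎

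## 7. Proof of Theorem 3(b)

We first show that the variance really depends on the force. For the constant force $\lambda g_0$, $\lambda\in\mathbb R$, let $\mu_\lambda$ be the invariant measure. Let $\Sigma_\lambda(\phi,\phi')$ be the symmetric bilinear form on continuous polynomials with $\Sigma_\lambda(\phi,\phi)=\sigma^2$.

**Lemma 10.** There are a continuous polynomial $\phi$ of degree at most $4$ and $\lambda_0\in\mathbb R$ such that
$$\Sigma_{\lambda_0}(\phi,\phi)>0,\qquad\kappa:=\partial_\lambda\Sigma_\lambda(\phi,\phi)\big|_{\lambda=\lambda_0}\ne0 .$$

*Proof.* Constant smooth forces satisfy (H′). By Proposition 8, $\lambda\mapsto\Sigma_\lambda(\phi,\phi)$ is $C^1$. It is nonnegative, so it is positive wherever its derivative is nonzero. It therefore suffices to find $\phi$ for which it is not constant.

Suppose there is no such $\phi$. By polarization, $\Sigma_\lambda=\Sigma_0$ on polynomials of degree at most $4$.

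Call $\theta$ cylindrical if it is a polynomial in finitely many $\langle w,u_j\rangle$ with $u_j\in H_\infty$. On such functions the generator acts by $\mathcal L_\lambda\theta=\mathcal L_0\theta+\lambda\partial_{g_0}\theta$. This is a continuous polynomial on $H$ of degree at most $\deg\theta+1$, because $\frac12\langle B(w,w),u\rangle=\langle w,\mathcal Kw\cdot\nabla u\rangle$. By Itô's formula,
$$\int_0^T\mathcal L_\lambda\theta(w_t)\,dt=\theta(w_T)-\theta(w_0)-\sum_i\int_0^T\partial_{g_i}\theta(w_t)\,dW_i .$$
Applying this to the stationary solution gives
$$\mu_\lambda(\mathcal L_\lambda\theta)=0,\qquad\Sigma_\lambda(\mathcal L_\lambda\theta,\mathcal L_\lambda\theta')=\sum_i\mu_\lambda(\partial_{g_i}\theta\,\partial_{g_i}\theta'). \tag{7.1}$$

Take $\theta'=\langle\cdot,g_1\rangle$, and put $g=\sum_i\langle g_i,g_1\rangle g_i$. Then $g\ne0$, since $\langle g,g_1\rangle\ge\|g_1\|^4$. The function $\mathcal L_\lambda\theta'$ differs from $\mathcal L_0\theta'$ by a constant. So for $\deg\theta\le3$, (7.1) gives
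$$\mu_\lambda(\partial_g\theta)=\Sigma_0(\mathcal L_0\theta+\lambda\partial_{g_0}\theta,\ \mathcal L_0\theta').$$
The right side is affine in $\lambda$. Every cylindrical $\psi$ of degree at most $2$ equals $\partial_g\theta$ for such a $\theta$. Hence $\mu_\lambda\psi$ is affine in $\lambda$.

If $\psi$ is the square of a cylindrical affine function, then $\lambda\mapsto\mu_\lambda\psi$ is affine and nonnegative on $\mathbb R$, so it is constant. These squares span the cylindrical polynomials of degree at most $2$. By Fourier truncation and dominated convergence, $\mu_\lambda\psi$ is then constant in $\lambda$ for every continuous polynomial $\psi$ of degree at most $2$.

But (7.1) gives $\mu_\lambda(\mathcal L_0\langle\cdot,g_0\rangle)=-\lambda\|g_0\|^2$. This is a contradiction. ∎

**Response to slow oscillations.** Fix $\phi$ and $\lambda_0$ from Lemma 10. Apply Proposition 8 with $m=3$ at the constant force $\lambda_0g_0$. For small $v\in C_b(\mathbb R)$ put
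$$\mathcal G(v)=\mathcal F\big((\lambda_0+v)g_0\big),\qquad\mathcal G'=D\mathcal G(0).$$
Then $\mathcal G(0)>0$ and $\mathcal G'1=\kappa$. The bound on the second derivative gives
$$|\mathcal G(v)-\mathcal G(\tilde v)-\mathcal G'(v-\tilde v)|\le C\big(|v|_\infty+|\tilde v|_\infty\big)|v-\tilde v|_\infty . \tag{7.2}$$

Let $v_j$ be bounded and tend to $0$ locally uniformly. By (7.2), $|\mathcal G'v_j|\le|\mathcal G(sv_j)-\mathcal G(0)|/s+Cs$ for small $s>0$. By Proposition 8(1), it follows that $\mathcal G'v_j\to0$. Applying this to $\cos(\omega t)-1$ and $\sin(\omega t)$, we get
$$\sup_{x\in\mathbb R}\big|\mathcal G'[\cos(x+\omega\,\cdot)]-\kappa\cos x\big|\to0\qquad(\omega\to0). \tag{7.3}$$

**Construction of the force.** Fix a small $\varepsilon\in(0,1/2)$. Suppose that $k_j\in\mathbb Z^n\setminus0$, $b_j>0$ and $T_j\to\infty$ satisfy
$$b_1\le\varepsilon,\qquad b_{j+1}\le\varepsilon b_j,\qquad|k_j\cdot\alpha|\le1/T_j\le\varepsilon,\qquad b_j\sqrt{T_j}\to\infty. \tag{7.4}$$
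For signs $s_i\in\{\pm1\}$ and $0\le j\le\infty$, put
$$u_j(h)=\sum_{i\le j}s_ib_i\cos(k_i\cdot h),\qquad F^{(j)}(h)=\mathcal G\big(u_j(h+\alpha\,\cdot)\big).$$
Choose the signs recursively so that
$$s_j\,\kappa\,D_{T_j}[F^{(j-1)}](0)\ge0 .$$
Let $u=\lambda_0+u_\infty$ and $\Psi=ug_0$. Since $\sum b_j<\infty$ and $|k_j\cdot\alpha|\le1$, all time derivatives of $f_h$ are bounded. By Proposition 8(2), the variance density is $F=F^{(\infty)}$. For small $\varepsilon$ we have $F\ge\mathcal G(0)-C\varepsilon>0$, so $\sigma>0$.

We have $|u_j|\le2\varepsilon$ and $|u_\infty-u_j|\le2\varepsilon b_j$. If $\varepsilon$ is small enough, depending only on $\mathcal G$, then (7.2) and (7.3) give
$$\sup_h\big|F(h)-F^{(j-1)}(h)-s_j\kappa b_j\cos(k_j\cdot h)\big|\le|\kappa|b_j/8\qquad\text{for all }j.$$
The function $\cos(k_j\cdot h)$ has mean zero on the torus. Its average along $h=\alpha t$, $0\le t\le T_j$, is at least $\cos1>1/2$. By the choice of $s_j$, the term $F^{(j-1)}$ cannot cancel this contribution. Therefore $|D_{T_j}(0)|\ge|\kappa|b_j/4$. By (1.3) and (7.4), for every $w$,
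$$K_{T_j}(w,0)\ge cb_j\qquad\text{for all large }j. \tag{7.5}$$

**Proof of (b1).** There is $C_0$ such that $|k\cdot\alpha|\le C_0|k|^{-\tau}$ for infinitely many $k$. Choose the $k_j$ among these, and put
$$T_j=|k_j|^\tau/C_0,\qquad b_j=\varepsilon^j|k_j|^{-r}.$$
We have $\varrho(T)+T^{-1/2}=o(T^{-r/\tau})$. So we can let $|k_j|$ increase fast enough that $T_j\ge1/\varepsilon$ and $b_j\ge j\big(\varrho(T_j)+T_j^{-1/2}\big)$. Then (7.4) holds. Also $\sum b_j|k_j|^r<\infty$, so $u\in C^r$. By (7.5), $K_{T_j}(w,0)/\varrho(T_j)\to\infty$.

**Proof of (b2).** Choose $k_j$ with increasing norms, such that $|k_j|\ge1/\varepsilon$ and $|k_j\cdot\alpha|\le|k_j|^{-j^2}$. Put
$$T_j=|k_j|^{j^2},\qquad b_j=|k_j|^{-j}=T_j^{-1/j}.$$
Then (7.4) holds and $u\in C^\infty$. By (7.5), $K_{T_j}(w,0)\ge cT_j^{-1/j}$ for large $j$, which proves the claim. ∎
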